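\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RM}{\texttt{RM}}

\title{Tight Bounds on the Realizations of Cycle Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cycle pattern of a weighted digraph records the sign of the weight of each directed cycle. Loho, Maat and Skomra proved that realizing such a pattern by integers can require weights of size $2^{\Omega(m)}$ on a digraph with $n$ vertices and $m$ edges, and they conjectured the lower bound $2^{\Omega(m\log n)}$.

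We prove the conjecture and determine the worst case up to a subexponential factor. With $r=m-n$, it is $2^{o(r)}\,r^{r/2}\prod_v q_v^{-q_v/2}$ as $\min(n,r)\to\infty$, where the $q_v$ are $n$ nearly equal integers with sum $m$. Simple digraphs attain this value when $m/n\to\infty$, and they come within a factor $2^{O(r)}$ of it at every density. The same bounds hold for the representability measure of linear decision trees for mean payoff games. Finally, we prove a second conjecture of the same authors: the bounded realization problem is $\Sigma_2^P$-complete.
\end{abstract}

\section{Introduction}

The winner of a mean payoff game depends on the edge weights only through the signs of the directed cycles. Loho, Maat and Skomra \cite{LMS} call this data the \emph{cycle pattern}, and ask how large integer weights with a given pattern have to be. For strongly connected digraphs with $n$ vertices and $m$ edges, they prove that absolute values up to $(n+1)^{(m-n+1)/2}$ always suffice, and that $2^{\Omega(m)}$ can be necessary. The lower bound yields their main result on games, an exponential lower bound on the \emph{representability measure} of every linear decision tree algorithm. They conjecture that it can be raised to $2^{\Omega(m\log n)}$ \cite[Section~2.5]{LMS}.

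We improve both bounds until they agree up to a factor $2^{o(r)}$, where $r=m-n$ (Theorem~\ref{thm:main}). The worst case is
\[
r^{r/2}\prod_{v=1}^n q_v^{-q_v/2},\qquad\text{where } q_v\in\{\lfloor m/n\rfloor,\lceil m/n\rceil\}\text{ and }\sum_v q_v=m .
\]
This equals $\min(n,r)^{r/2}\,2^{-O(r)}$ in general, and $((1-o(1))\sqrt n)^{r}$ when $m/n\to\infty$. In the second regime simple digraphs attain it, so the upper bound of \cite{LMS} has the correct base there. Our lower bounds use patterns without zero cycles, and they hold even if only the set of negative cycles has to be preserved.

These estimates determine the worst-case representability measure to the same accuracy (Theorem~\ref{thm:rm}). We also show that deciding whether a given pattern has a realization within a given bound is $\Sigma_2^P$-complete (Theorem~\ref{thm:sigma}), as conjectured in \cite[Section~3.2]{LMS}.

\subsection{Related work}

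On a directed cycle with every edge doubled, cycle patterns are essentially Boolean threshold functions. For these, H{\aa}stad \cite{Has} showed that weights of size about $n^{n/2}2^{-n}$ can be necessary when $n$ is a power of two, nearly matching the classical upper bound \cite{Mur}. Alon and Vu \cite{AV} extended his construction to all $n$, and Babai et al.\ \cite{BHPS} treated exact threshold functions. The conjectured order of magnitude for $m=\Theta(n)$ can be read off from these results. For denser graphs one needs sparse ill-conditioned matrices, as pointed out in \cite{LMS}, and their rows have to be cycles. Determinants of sparse zero-one matrices are studied in \cite{BR,Sch}.

The analogous question for weights that preserve shortest paths is considered in \cite{BBW,WW,Lin}. For acyclic digraphs, Lin \cite{Lin} obtains the answer $2^{\Theta(n^2)}$, without a logarithm in the exponent. Strongly polynomial algorithms for mean payoff games have recently been announced; see \cite{Com} and the references there. Our bounds concern the size of weights and make no claim about running times.

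We do not use H{\aa}stad's construction, but we borrow several other ideas. We pass from equations to strict inequalities by choosing signs, as in \cite{AV}. To keep random vectors independent modulo all primes, we use Odlyzko's subspace bound \cite{Odl} and restrict attention to the prime divisors of a few minors, in the spirit of \cite{NW}. Our large determinants come from approximate orthogonal arrays, built with Paley's characters \cite{Pal} and the replacement method \cite{HSS}.

\subsection{Outline of the paper}

Section~\ref{sec:patterns} states the main theorem and proves its upper bound. The lower bounds occupy Section~\ref{sec:lower}. There we show that a large determinant can be turned, with subexponential loss, into a large ratio between two weights, and then we construct the determinants and the digraphs. Section~\ref{sec:complexity} treats the bounded realization problem and Section~\ref{sec:games} treats games. We list what remains open in Section~\ref{sec:discussion}.

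\section{Cycle patterns}\label{sec:patterns}

\subsection{Basics}

All digraphs $G=(V,E)$ are strongly connected and have at least one edge. Loops and parallel edges are allowed unless $G$ is called \emph{simple}; a simple digraph may contain two opposite edges. We put
\[
n=|V|,\qquad m=|E|,\qquad r=m-n,\qquad \nu=\min(n,r).
\]
Cycles and paths are directed and repeat no vertex. We write $\chi(S)$ for the characteristic vector of a set $S$, and $w(S)=\sum_{e\in S}w(e)$. The vectors $\chi(C)$ of the cycles span the space of circulations, of dimension $r+1$ \cite[Section~2.1]{LMS}. Hence $w\in\RR^E$ vanishes on all cycles if and only if it is a difference of vertex potentials.

The \emph{cycle pattern} of $w$ is the map $C\mapsto\operatorname{sgn}w(C)$. A \emph{realization} of it is any weight function with the same pattern. We call $w$ \emph{generic} if no cycle has weight zero.

\begin{definition}
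Let $W(G)$ be the least $B$ such that the pattern of every $w\in\RR^E$ has a realization $w'\in\ZZ^E$ with $\|w'\|_\infty\le B$. Let $W^-(G)$ be the least $B$ such that for every generic $w$, some $w'\in\ZZ^E$ with $\|w'\|_\infty\le B$ has the same negative cycles as $w$.
\end{definition}

Clearly $1\le W^-(G)\le W(G)$. A generic weight function on a subgraph extends to a generic one on $G$, so $W^-$ is monotone under inclusion. This allows \emph{padding}: a digraph with parameters $n'\le n$ and $r'<r$ is contained in one with parameters $n$ and $r$. To see this, attach one cycle through the missing vertices, if there are any, and then add edges. Simplicity can be preserved if $m\le n(n-1)$.

For positive integers $q_1,\dots,q_k$, define
\[
\Phi(q_1,\dots,q_k)=N^{N/2}\prod_{j=1}^k q_j^{-q_j/2},\qquad\text{where } N=\sum_{j=1}^k(q_j-1)
\]
and $0^0=1$. A sequence is \emph{balanced} if its terms differ by at most one. For a balanced sequence with minimum $q\ge2$ we have
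\begin{equation}\label{eq:phi}
(\kappa_qk)^{N/2}\le\Phi(q_1,\dots,q_k)\le k^{N/2},\qquad \kappa_q=(q-1)(q+1)^{-1-1/q}.
\end{equation}
The first inequality holds because $N\ge k(q-1)$ and $x^{x/(x-1)}$ is increasing. The second holds because $\prod q_j^{q_j}\ge\prod(q_j-1)^{q_j-1}\ge(N/k)^N$ by convexity. The numbers $\kappa_q$ increase from $\kappa_2>1/6$ to the limit $1$.

Let $\Phi_{n,m}$ be the value of $\Phi$ on a balanced sequence of $n$ terms with sum $m$. Exactly $\nu$ of these terms exceed $1$. So $(\nu/6)^{r/2}\le\Phi_{n,m}\le\nu^{r/2}$, and $\Phi_{n,m}=2^{-o(r)}n^{r/2}$ if $m/n\to\infty$.

\subsection{The size of realizations}

\begin{theorem}\label{thm:main}
Let $m\ge n$. The terms $o(r)$ below refer to the limit $\nu\to\infty$.
\begin{enumerate}
\item[(a)] Every digraph with $n$ vertices and $m$ edges satisfies $W(G)\le3(r+2)^2\,\Phi_{n,m}$.
\item[(b)] Some digraph with $n$ vertices and $m$ edges satisfies $W^-(G)\ge2^{-o(r)}\Phi_{n,m}$.
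\item[(c)] There is an absolute constant $c_0>0$ such that for all $m\le n(n-1)$, some simple digraph with $n$ vertices and $m$ edges satisfies $W^-(G)\ge(c_0\nu)^{r/2}$. If moreover $m/n\to\infty$ or $m\le3n/2$, then {\rm(b)} holds with a simple digraph.
\end{enumerate}
\end{theorem}

\begin{corollary}
For fixed $\varepsilon>0$ and $(1+\varepsilon)n\le m\le n(n-1)$, the largest value of $W(G)$ on simple digraphs is $2^{\Theta(m\log n)}$. For the complete digraph, $W(K_n)=((1-o(1))\sqrt n)^{n(n-2)}$.
\end{corollary}

We prove (a) now. The argument uses Cramer's rule as in \cite{LMS}, with a better bound on the determinants.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $q_v$ be the out-degree of $v$, and let $T$ be a spanning tree directed towards a root. There are $d=r+1$ edges outside $T$, and at least $q_v-1$ of them leave $v$. Up to potentials, every weight function vanishes on $T$. The cycles, restricted to $E\setminus T$, span $\RR^d$.

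Given a pattern, require $w(C)\ge1$, $w(C)\le-1$ or $w(C)=0$ according to the sign of $C$. This defines a nonempty pointed polyhedron in $\RR^d$. It has a vertex $B^{-1}\beta$, where the rows of $B$ are restricted cycles and $\beta\in\{0,\pm1\}^d$. Then $|\det B|\,B^{-1}\beta$ is an integral realization, and its entries are at most $d$ times the largest absolute value of a cofactor of $B$.

Up to sign, a cofactor is the determinant of the matrix $B'$ obtained by replacing one row by a unit vector. Each row of $B'$ has at most one $1$ among the edges leaving any given vertex. Let $\Sigma$ be the covariance matrix of the uniform distribution on the $d$ rows of $B'$ and the zero vector. Add a zero row and a column of ones to $B'$ and form the Gram matrix of the columns. This gives $(\det B')^2=(d+1)^{d+1}\det\Sigma$.

The diagonal block of $\Sigma$ belonging to $v$ describes $j\ge q_v-1$ disjoint events, with probabilities $p_1,\dots,p_j$, say. Its determinant is
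\[
p_1\cdots p_j\,(1-p_1-\dots-p_j)\le(j+1)^{-(j+1)}\le q_v^{-q_v}.
\]
By Fischer's inequality, $\det\Sigma$ is at most the product of the determinants of these blocks. Therefore
\[
W(G)\le(r+1)(r+2)^{(r+2)/2}\prod_vq_v^{-q_v/2}\le3(r+2)^2\,\Phi(q_1,\dots,q_n).
\]
By convexity of $x\log x$, the last expression is largest for a balanced sequence.
\end{proof}

\section{Lower bounds on cycle patterns}\label{sec:lower}

\subsection{Amplifiers}

We force large weights by systems of equations with coefficients $0$ and $1$.

\begin{definition}
An \emph{amplifier} on a finite set $X$, with \emph{input} $f\in X$ and \emph{output} $g\in X$, is a family of $|X|-1$ subsets of $X$ whose characteristic vectors, together with $\chi(\{f\})$, form a basis of $\RR^X$. Its \emph{gain} is $|x(g)|$, where $x$ is the unique vector with $x(f)=1$ and $x(S)=0$ for all $S$ in the family.
\end{definition}

\begin{lemma}\label{lem:chain}
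Let $E=Z\sqcup X_1\sqcup\dots\sqcup X_t$, where $(V,Z)$ is strongly connected. Suppose that each $X_i$ carries an amplifier with input $f_i$, output $g_i$ and gain $K_i>0$, and that
\begin{enumerate}
\item[(i)] each set of the $i$-th amplifier equals $C\cap X_i$ for a cycle $C\subseteq Z\cup X_1\cup\dots\cup X_i$;
\item[(ii)] for each $i>1$ there is a cycle $C$ with $C\setminus Z=\{g_{i-1},f_i\}$.
\end{enumerate}
Then $W^-(G)\ge K_1\cdots K_t/(2^tn)$.
\end{lemma}

\begin{proof}
For each $e\notin Z$ fix a cycle $C_e$ with $C_e\setminus Z=\{e\}$. For each set in (i), fix one cycle as described there.

We define $u\in\RR^E$, with $u=0$ on $Z$, block by block. Suppose that $u$ is known on the earlier blocks and $u(f_i)$ has been chosen. Requiring the cycles from (i) to have weight zero then determines $u$ on $X_i$. Moreover, $u(g_i)$ is an affine function of $u(f_i)$ with slope $\pm K_i$. Put $u(f_1)=1$. For $i>1$, one of the choices $u(f_i)=0$ and $u(f_i)=-u(g_{i-1})$ gives $|u(g_i)|\ge K_i|u(g_{i-1})|/2$, and we take it. So $K=u(g_t)$ satisfies $|K|\ge2^{-t}K_1\cdots K_t$. Either choice is expressed by the vanishing of a cycle, namely $C_{f_i}$ or the cycle from (ii).

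Let $L$ be the span of all $\chi(C)$ with $u(C)=0$, and let $y\perp L$. After a change of potentials, $y$ vanishes on $Z$. It then satisfies the homogeneous equations that defined $u$, so $y=y(f_1)u$. Hence $y(C_{g_t})=Ky(C_{f_1})$ for all $y\perp L$. It follows that
\[
\chi(C_{g_t})=K\Bigl(\chi(C_{f_1})+\sum_j\lambda_j\chi(D_j)\Bigr)
\]
for some cycles $D_j$ with linearly independent $\chi(D_j)\in L$ and some $\lambda_j\ne0$.

Since $\chi(C_{f_1})\notin L$, there is a generic $w$ with $w(C_{f_1})<0$ and $\lambda_jw(D_j)<0$ for all $j$. If $w'\in\ZZ^E$ has the same negative cycles, then $w'(C_{f_1})\le-1$ and $\lambda_jw'(D_j)\le0$. Thus $|w'(C_{g_t})|\ge|K|$, and $\|w'\|_\infty\ge|K|/n$.
\end{proof}

\subsection{From determinants to amplifiers}

The sets that can be completed to cycles will have the following product structure.

\begin{definition}
A \emph{word system} is a finite set $X$ partitioned into \emph{slots}, with a family of subsets of each slot, called its \emph{letters}. The empty set and all singletons must be letters. A \emph{word} is a union of one letter from each slot, and we identify it with its characteristic vector. We write $\Delta$ for the largest absolute value of the determinant of $|X|$ words.
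\end{definition}

Every minor of the word--element incidence matrix is at most $\Delta$ in absolute value, since we can complete it with singletons. Removing an element from $X$ and from all letters decreases $\Delta$ by a factor of at most $|X|$, by Laplace expansion.

\begin{proposition}\label{prop:gain}
Consider a word system with $N$ elements whose slots have size at most $N^{1/10}$. For every element $f$, there is an amplifier consisting of words, with input $f$ and gain at least $2^{-o(N)}\Delta$. The term $o(N)$ depends only on $N$.
\end{proposition}

\begin{proof}
Put $Q=N^{1/10}$, $\rho=N^{-1/10}$ and $c=\lceil N^{1/2}\rceil$. Reserve $\lceil N^{0.7}\rceil$ slots, including the slot of $f$. They contain at most $2N^{0.8}$ elements. The other slots form a word system on a set $Y$ of size $d$, with largest determinant $\Delta'\ge2^{-o(N)}\Delta$. Call a list of integer vectors \emph{primitive} if it is linearly independent modulo every prime.

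\smallskip\noindent\emph{Step 1: extending a primitive list.}
Let $b_1,\dots,b_i$ be a primitive list of words on $Y$, with $0\le i\le d-c$. Let $v$ be a random word with independent letters. Assume that in each slot, the empty letter and every singleton have probability at least $\beta=\rho/(Q+1)$. We claim that $b_1,\dots,b_i,v$ is primitive with probability $1-o(1)$.

Put $h=\lfloor c/Q\rfloor$. Over $\QQ$ or any $\FF_p$, we can greedily choose unit vectors $e_1,\dots,e_h$ from distinct slots such that $b_1,\dots,b_i,e_1,\dots,e_h$ are independent. Indeed, fewer than $h$ slots contain fewer than $c$ elements, so their unit vectors and the $b_j$ do not span the whole space.

Given such a choice, we can sample $v$ as follows. Each of the $h$ slots is \emph{active} with probability $2\beta$, and then a fair coin decides between the letters $0$ and $e_l$. Condition on the set $I$ of active slots and on the letters in all other slots. Then $v=v_0+\sum_{l\in I}t_le_l$, with $t$ uniform in $\{0,1\}^I$. We have
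\[
\pi:=\EE\,2^{-|I|}=(1-\beta)^h\le\exp(-\Omega(N^{1/5})).
\]
For a fixed prime $p$, make the choice over $\FF_p$. At most one $t$ puts $v$ in the span of the $b_j$ modulo $p$, so this event has probability at most $\pi$.

To treat all primes, make the choice over $\QQ$. Let $\delta\ne0$ be a maximal minor of $b_1,\dots,b_i,e_1,\dots,e_h$. Let $F_l(v)$ be the same minor with $e_l$ replaced by $v$. A nonzero minor of a zero-one matrix of order at most $N$ has at most $N^2$ prime divisors. So the primes dividing $\delta$ contribute probability at most $N^2\pi$.

Now let $p\nmid\delta$, and condition as above. If $v$ depends on the $b_j$ modulo $p$, then $p$ divides $F_l(v)=F_l(v_0)+t_l\delta$ for all $l\in I$. For each such $p$, this holds for at most one $t$. At most one $t$ makes all these numbers zero. For any other $t$, the prime $p$ must divide a nonzero number among the at most $2h$ minors $F_l(v_0)$ and $F_l(v_0+e_l)$, $l\in I$. This leaves at most $2N^3$ primes. The total failure probability is therefore at most $(N^2+1+2N^3)\pi=o(1)$.

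\smallskip\noindent\emph{Step 2: a large determinant with a long primitive part.}
Start with words $b_1,\dots,b_d$ of determinant $\pm\Delta'$. We replace $b_i$ for $i=1,\dots,d-c$ in turn. Let $F$ be the determinant as a linear function of the $i$-th row. Let the word $a$ maximize $|F|$; by changing the sign of $F$, assume that $\mu=F(a)>0$.

Form $v$ from $a$ by resampling each slot independently with probability $\rho$, uniformly among the empty letter and the singletons. Then $\EE v=(1-\rho)a+\rho\,\EE a'$ for a random word $a'$, so $\EE F(v)\ge(1-2\rho)\mu$. Since $F(v)\le\mu$, Markov's inequality gives $F(v)\ge(1-4\rho)\mu$ with probability at least $1/2$. By Step 1, for some such $v$ the list $b_1,\dots,b_{i-1},v$ is also primitive. We take this $v$ as the new $b_i$.

In the end $b_1,\dots,b_{d-c}$ is primitive, and
\[
D:=|\det(b_1,\dots,b_d)|\ge(1-4\rho)^d\Delta'\ge2^{-o(N)}\Delta .
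\]

\smallskip\noindent\emph{Step 3: turning the determinant into a ratio.}
By the Hermite normal form, $\ZZ^Y$ has a basis $u_i=\sum_{l\le i}\lambda_{il}b_l$ with $0\le\lambda_{il}\le1$ and $\lambda_{ii}>0$. The entries of $u_i$ are at most $N$, and $\prod_i\lambda_{ii}=1/D$. Put $s=d-c+1$. Primitivity gives $\lambda_{ii}=1$ for $i<s$. For signs $\sigma_i=\pm1$, consider the system
\begin{equation}\label{eq:system}
\langle x,b_i\rangle=0\quad(i<s),\qquad\langle x,u_s\rangle=1,\qquad\langle x,u_i-\sigma_ib_{i-1}\rangle=0\quad(i>s).
\end{equation}
It determines the numbers $\langle x,b_i\rangle$ one after another, and hence it determines $x$. We get $\langle x,b_s\rangle=1/\lambda_{ss}$, and for $i>s$,
\[
\lambda_{ii}\langle x,b_i\rangle=\sigma_i\langle x,b_{i-1}\rangle-\sum_{l<i}\lambda_{il}\langle x,b_l\rangle .
\]
Choose each $\sigma_i$ so that the right side has absolute value at least $|\langle x,b_{i-1}\rangle|$. Then $|\langle x,b_d\rangle|\ge D$, so $|x(g)|\ge D/N$ for some $g\in Y$.

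\smallskip\noindent\emph{Step 4: expressing the system by words.}
Only $c$ of the linear forms in \eqref{eq:system} may fail to be words, and their coefficients are integers of absolute value at most $N+1$. Take one element from each reserved slot other than that of $f$, and call it a \emph{register}. Let $S$ be a word made of elements of $Y$ and registers already in use, and let $y$ be a fresh register. Then $S\cup\{y\}$ is a word, and the equation $x(S\cup\{y\})=0$ stores $-x(S)$ in $y$.

In this way, $O(1)$ fresh registers suffice to negate, copy, add or double stored values. Every subset of $Y$ is a disjoint union of at most $Q$ words. Expanding the coefficients in binary and using Horner's rule, we can compute each of the $c$ forms with $O(Q\log N)$ registers. In total we need $O(N^{0.6}\log N)$ registers, which are available.

Use singleton words to set the forms with $i>s$ to zero, and to set all unused reserved elements other than $f$ to zero. Use one more word to impose $x(f)=\langle x,u_s\rangle$, and add the words $b_1,\dots,b_{s-1}$. The resulting homogeneous system has a one-dimensional solution space, spanned by an extension of the solution of \eqref{eq:system} with $x(f)=1$. A maximal independent subfamily of these words is the required amplifier.
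\end{proof}

\subsection{Large determinants}

The \emph{transversal system} with parameters $q_1,\dots,q_k\ge2$ has slots of sizes $q_j-1$, and its only letters are the empty sets and the singletons. It has $N=\sum(q_j-1)$ elements. To estimate its determinant we need nearly orthogonal words.

For each $q\ge2$, fix vectors $s_a\in\RR^{q-1}$, $a\in\ZZ_q$, with $|s_a|^2=q-1$ and $\langle s_a,s_b\rangle=-1$ for $a\ne b$. They form a regular simplex, so $\sum_as_a=0$ and $\sum_as_as_a^T=qI$.

An \emph{array} is a table in which each column has an \emph{order} $q$ and entries in $\ZZ_q\cup\{*\}$. We call $*$ a blank and put $s_*=0$. Replacing each entry $a$ by the row vector $s_a$ gives a real matrix $A$. An array with $M$ rows is \emph{flat} if $A$ has fewer than $M$ columns, every column of $A$ sums to zero, and the operator norm satisfies $\|A\|^2\le M$. Its \emph{density} is $\|A\|_F^2/M^2\le1$, where $\|\cdot\|_F$ is the Frobenius norm. Deleting columns and adding blank rows preserve flatness.

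\begin{lemma}\label{lem:array}
Fix $Q$. If $2\le q_j\le Q$ for all $j$ and $N\to\infty$, then there is a flat array with $N+1$ rows, columns of orders $q_1,\dots,q_k$, and density $1-o(1)$.
\end{lemma}

\begin{proof}
We use two constructions.

\emph{Paley arrays.} Let $p\equiv1\pmod q$ be prime, and let $\operatorname{ind}\colon\FF_p^*\to\ZZ_q$ be a surjective homomorphism. Index the rows by $(x,t)\in\FF_p\times\ZZ_q$. For each $j\in\FF_p$, take a column of order $q$ with entry $t+\operatorname{ind}(x-j)$, left blank if $x=j$. Add a last column of order $p$ with entry $x$. The matrix $A$ has $pq-1$ columns, all with sum zero.

Let $\zeta$ be a primitive $q$-th root of unity, and let $\theta=\zeta^{\operatorname{ind}}$, with $\theta(0)=0$. Split a vector $y$ into parts $y_j$, $j\in\FF_p$, and $y_\infty$, according to the columns of the array. Write $\langle s_a,y_j\rangle=\sum_{l=1}^{q-1}\gamma_l(j)\zeta^{la}$, so that $\sum_l|\gamma_l(j)|^2=|y_j|^2$. Then
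\[
(Ay)_{(x,t)}=\langle s_x,y_\infty\rangle+\sum_{l=1}^{q-1}\zeta^{lt}\,(\theta^l*\gamma_l)(x).
\]
Nontrivial Gauss sums have absolute value $\sqrt p$, so convolution with $\theta^l$ has norm $\sqrt p$. Summing squares over $t$ and $x$ gives $|Ay|^2\le pq|y|^2$. Hence the array is flat.

\emph{Substitution.} Take a column of order $L$ in a flat array, and a second flat array with $L$ rows and matrix $B$. Replace each entry $a$ of the column by row $a$ of the second array, and each blank by a row of blanks. Let $S$ be the matrix with rows $s_a$, $a\in\ZZ_L$. The columns of $B$ sum to zero, so $B=SP$ with $P=S^TB/L$, and $\|P\|\le1$. The substitution multiplies one block of columns of $A$ by $P$, and it does not increase their number. So the result is flat. If each symbol occurred $\mu$ times in the old column, the new columns contribute $\mu\|B\|_F^2$ to $\|A\|_F^2$.

Now fix $q$. Let $\delta$ be the limit inferior, as $M\to\infty$, of the best density of a flat array with $M$ rows and all columns of order $q$. By the prime number theorem in arithmetic progressions, there is a prime $p\equiv1\pmod q$ with $(1-o(1))M\le pq\le M$. Substitute a best array with $p$ rows into the last column of the Paley array, and add blank rows. This gives
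\[
\|A\|_F^2\ge p(p-1)q(q-1)+q(\delta-o(1))p^2 .
\]
Hence $\delta\ge1-1/q+\delta/q$, that is, $\delta=1$.

Given $\eta>0$, we can therefore fix $L$ such that for each $2\le q\le Q$ there is a flat array $B_q$ with $L$ rows, columns of order $q$, and density at least $1-\eta$. Let $k_q$ count the $j$ with $q_j=q$, and put $t_q=\lfloor k_q(q-1)/L\rfloor$. Then $t_q$ copies of $B_q$ have at most $k_q$ columns, and $N/L-Q\le\sum t_q\le N/L$.

Choose a prime $p\equiv1\pmod L$ with $(1-o(1))N/L\le p\le\sum t_q$. Take the Paley array for $p$ and $L$ without its last column. Substitute some $B_q$ into each of its columns, using $B_q$ at most $t_q$ times. Add blank rows and columns to reach the required format. The result is flat, and $\|A\|_F^2\ge p(p-1)(1-\eta)L^2=(1-\eta-o(1))N^2$.
\end{proof}

\begin{proposition}\label{prop:trans}
For balanced $q_1,\dots,q_k\ge2$, the transversal system has $\Delta\ge2^{-o(N)}\Phi(q_1,\dots,q_k)$ as $k\to\infty$, uniformly in the $q_j$.
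\end{proposition}

\begin{proof}
Suppose first that the $q_j$ are bounded, and put $M=N+1$. Identify words with tuples $a\in\prod\ZZ_{q_j}$, where $0$ stands for the empty letter. Put $v(a)=(1,s_{a_1},\dots,s_{a_k})\in\RR^M$.

Prepend a column of ones to the matrix from Lemma~\ref{lem:array}. Every row of the resulting $M\times M$ matrix is a convex combination of vectors $v(a)$. Its squared singular values are at most $M$ and have sum $(1-o(1))M^2$. So some $h=(1-o(1))M$ of them are $(1-o(1))M$. Since $\binom Mh=2^{o(M)}$, the Cauchy--Binet formula yields $h$ rows whose Gram determinant is at least $2^{-o(M)}M^h$.

For uniformly random $a$ we have $\EE\,v(a)v(a)^T=I$. Hence for every subspace of codimension $j$, some $v(a)$ has squared distance at least $j$ from it. Completing our $h$ rows greedily gives a squared determinant of at least $2^{-o(M)}M^h(M-h)!=2^{-o(M)}M^M$. By multilinearity, we can replace every row by some $v(a)$ without decreasing this value.

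The vectors $s_a-s_0$, $a\ne0$, have Gram matrix $q(I+J)$, where $J$ is the all-ones matrix. Its determinant is $q^q$. So the linear map that sends $(1,\text{word})$ to $v(a)$ has determinant $\pm\prod q_j^{q_j/2}$. Undo this map and expand along the column of ones. This gives $\Delta\ge2^{-o(M)}M^{M/2-1}\prod q_j^{-q_j/2}$, as required.

In general, given $\varepsilon>0$, fix $d_0$ with $\kappa_{d_0}\ge2^{-\varepsilon}$. By the first part, we may assume that all slots have size at least $d_0$. Write the smallest slot size as a sum of integers in $[d_0,2d_0)$, and cut every slot accordingly. If a slot has one extra element, put it in the first piece. This \emph{splits} the system into balanced transversal systems, each with $k$ slots of sizes in $[d_0,2d_0]$. A block diagonal matrix and \eqref{eq:phi} give
\[
\Delta\ge2^{-o(N)}(2^{-\varepsilon}k)^{N/2}\ge2^{-\varepsilon N-o(N)}\Phi(q_1,\dots,q_k).\qedhere
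\]
\end{proof}

For simple digraphs we need richer letters. A \emph{path system} with parameters $k,b$ has $k$ identical slots. Each is the edge set of the complete digraph $K_b$ with at most $b$ edges removed. Its letters are the intersections of the slot with paths of $K_b$. We use the following consequence of the prime number theorem with error term: the largest prime up to $x$ is $x(1-O(\log^{-2}x))$.

\begin{proposition}\label{prop:path}
A path system with $N$ elements has $\Delta\ge2^{-o(N)}(kb)^{N/2}$ as $k,b\to\infty$.
\end{proposition}

\begin{proof}
Consider first a single slot with no edges removed. Let $q$ be the largest prime with $q^2+q\le b$. Label $q^2$ vertices by $\FF_q^2$, leaving at least $q$ spare vertices. For $c\in\FF_q^*$, let $E_c$ consist of the edges $(x,y)\to(x+c,z)$, which we identify with the points $(x,y,z)\in\FF_q^3$.

Consider the planes $z=\alpha x+\beta y+\gamma$ with $\beta\ne0$. The points of such a plane with $x\ne0$ form $q$ vertex-disjoint paths. We join them into one path through spare vertices.

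Each plane has $q^2$ points, and two nonparallel planes share $q$ points. So every vector that sums to zero on each parallel class is an eigenvector of the Gram matrix of the planes, with eigenvalue $q^2$. These vectors form a space of dimension $q(q-1)^2$. Delete the $q^2$ columns with $x=0$ from the plane--point incidence matrix. By interlacing, at least $h=q^3-3q^2$ singular values remain at least $q$. By Cauchy--Binet, the squares of the $h\times h$ minors sum to at least $q^{2h}$. There are at most $\binom{q^3}{3q^2}^2\le q^{18q^2}$ such minors, so one of them has absolute value at least $q^{q^3-12q^2}$.

The sets $E_c$ are disjoint, and each of our paths meets only one of them. So the path--edge incidence matrix has a block diagonal minor of absolute value at least
\[
q^{(q-1)(q^3-12q^2)}=2^{-o(b^2)}\,b^{b^2/2}.
\]
Removing at most $b$ edges costs a factor of at most $b^{2b}$. Thus a slot of size $d$ has $d$ letters with absolute determinant at least $2^{-o(d)}b^{d/2}$.

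Choosing at most one of these $d$ letters in each slot gives a linear image of the transversal system with $k$ slots of size $d$. By Proposition~\ref{prop:trans} and \eqref{eq:phi}, that system has determinant at least $2^{-o(N)}k^{N/2}$. The linear map multiplies it by at least $(2^{-o(d)}b^{d/2})^k$.
\end{proof}

\subsection{The digraphs}

In each construction we specify $Z$ and word systems on the blocks $X_i$. We then take amplifiers from Proposition~\ref{prop:gain} and apply Lemma~\ref{lem:chain}. Our digraphs have $O(r)$ vertices before padding, and $o(r)$ blocks. So the denominator in Lemma~\ref{lem:chain} is $2^{o(r)}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $r\ge n$. Take a cycle on $n$ vertices and replace the edge leaving $v$ by a bundle of $q_v$ parallel edges, where the $q_v$ are balanced with sum $m$. We call this digraph a \emph{necklace}. Let $Z$ contain one edge of each bundle. The other edges form a transversal system, and every word extends to a cycle by edges of $Z$.

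If all slots have size at most $n^{1/10}$, use a single block. Proposition~\ref{prop:trans} gives the claim.

Otherwise, split the system as in the proof of that proposition, with $d_0=\lfloor n^{1/10}/2\rfloor$. By \eqref{eq:phi}, a block of size $N_i$ has gain at least $2^{-o(N_i)}n^{N_i/2}$. Choosing $f_i$ outside the bundle of $g_{i-1}$ ensures (ii). Hence $W^-(G)\ge2^{-o(r)}n^{r/2}\ge2^{-o(r)}\Phi_{n,m}$.

If $r<n$, then $\Phi_{n,m}=r^{r/2}2^{-r}$. In this case we pad the necklace with $r-1$ vertices and bundles of size two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
We distinguish three densities, and pad at the end in each case. In the first two, $Z$ is a cycle of length $k(b+1)$. It is cut into $k$ \emph{segments} $v_0,v_1,\dots,v_{b+1}$, and consecutive segments share an end vertex.

\smallskip\noindent\emph{Case 1: $r\le Cn$ for a constant $C\ge1/2$.}
Put $b=\lceil2C\rceil$, $d=\binom{b+1}2$ and $k=\lfloor(r-1)/d\rfloor$. Then $k(b+1)\le2r/b\le n$. In each segment, add the $d$ edges $v_iv_j$ with $j\ge i+2$ as one slot. These slots form a transversal system whose words extend to cycles. With a single block we get
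\[
W^-(G)\ge2^{-o(r)}\Phi(d+1,\dots,d+1)\ge2^{-O_C(r)}r^{r/2}.
\]
For $C=1/2$ we have $d=1$, and the middle expression is $2^{-o(r)}\Phi_{n,m}$.

\smallskip\noindent\emph{Case 2: $r/n\to\infty$ and $r\le n^{26/25}$.}
Put $b=\lceil r/n\rceil+1$ and $k=\lfloor(r-1)/(b^2-1)\rfloor$. Then $k(b+1)\le n$ and $kb=(1-o(1))n$. Each block has one slot in each segment.
\begin{itemize}
\item The slot of $X_1$ consists of the edges $v_0v_i$ for $2\le i\le b$ and $v_iv_{b+1}$ for $1\le i<b$. We treat $X_1$ as a transversal system.
\item The slot of $X_2$ consists of the $(b-1)^2$ edges between $v_1,\dots,v_b$ that are not in $Z$. We treat $X_2$ as a path system.
\end{itemize}
Any path on $v_1,\dots,v_b$ can be entered from $v_0$ and left towards $v_{b+1}$ using edges of $Z\cup X_1$. This gives (i). For (ii), take as $f_2$ the edge $v_1v_3$ of a segment that does not contain $g_1$.

The block sizes satisfy $N_1=(2-o(1))n$, $N_2\ge N_1$ and $r-b^2\le N_1+N_2<r$. The slots have size $O(n^{2/25})$, so Proposition~\ref{prop:gain} applies. The two gains are at least $2^{-O(n\log b)}n^{N_1/2}$ and $2^{-o(r)}n^{N_2/2}$. Since $n\log b=o(r)$ and $b^2\log n=o(r)$, we obtain $W^-(G)\ge2^{-o(r)}n^{r/2}$.

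\smallskip\noindent\emph{Case 3: $r>n^{26/25}$.}
Let $b$ be the largest prime with $b^{30}+b^{29}\le n$, and put $k=b^{29}$. Then $kb=n(1-O(\log^{-2}n))$. The vertices are the points of $\FF_b^{30}$ and \emph{hubs} $z_1,\dots,z_k$, indexed cyclically.

A parallel class of affine lines $L_1,\dots,L_k$ gives a block, consisting of all edges between two points of the same line $L_j$. It is a path system with $N=kb(b-1)$ elements and slots of size less than $b^2\le N^{1/10}$. Different classes give disjoint blocks.

For each class that we use, put into $Z$ the $2kb$ edges from $z_j$ to $L_j$ and from $L_j$ to $z_{j+1}$. This makes $(V,Z)$ strongly connected and ensures (i). Choose $f_i$ vertex-disjoint from $g_{i-1}$. To ensure (ii), add at most four edges to $Z$ that close $g_{i-1}$ and $f_i$ to a cycle through $z_1$ and $z_2$.

Use $t=\lfloor r/(N+2kb+4)\rfloor$ classes, or all classes if there are fewer. The digraph has at most $r$ edges, so it can be padded. If all classes are used, then $tN=kb(kb-1)$, and we have $r\le n^2$. Otherwise $tN\ge r(1-O(1/b))-N$, and $N\le n^{31/30}$. In both cases $tN\ge r(1-O(\log^{-2}n))$. Proposition~\ref{prop:path} gives
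\[
W^-(G)\ge2^{-o(r)}(kb)^{tN/2}\ge2^{-o(r)}n^{r/2}.
\]

These cases prove the second assertion of (c). By Cases 2 and 3, there is a constant $C$ such that the bound $2^{-r}n^{r/2}$ is attained whenever $r\ge Cn$. Case 1 covers $r\le Cn$ for large $r$, and bounded $\nu$ is covered by $W^-(G)\ge1$. This gives the constant $c_0$.
\end{proof}

\begin{remark}
The lower bound in \cite{LMS} is also stated for two special classes. In both, a factor $\log n$ in the exponent is impossible.

For patterns induced by priorities, sort the edges by priority and give the $i$-th edge weight $\pm2^i$ according to the parity of its priority. This realizes the pattern, so $2^{\Omega(m)}$ is the right order.

For simple digraphs with a feedback arc set of fixed size $\tau\ge1$, the bound $2^{\Omega(n)}$ of \cite{LMS} improves to $2^{\Theta(n^2)}$. For the lower bound, take a necklace with a large constant number of vertices and bundles of size $a^2$. It has $W=2^{\Omega(a^2)}$. Replace each bundle from $s$ to $t$ by all edges from $s$ to $A$, from $A$ to $B$ and from $B$ to $t$, for new sets $A,B$ of size $a$. Then split one old vertex into an edge. The new digraph is simple, has $O(a)$ vertices, and has a feedback arc set of size one. Its cycles correspond to those of the necklace, and $W$ drops by a factor of at most $4$.

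For the upper bound, order the vertices so that all but at most $\tau$ edges go forward. In the cycle--edge incidence matrix, scale the column of each forward edge of length $\ell$ by $\sqrt{\ell/n}$. Every row then has squared norm at most $2\tau$. By Hadamard's inequality, the minors of the original matrix are at most $(2\tau)^{m/2}(n^n/n!)^{n/2}=2^{O(n^2)}$. Now apply Cramer's rule as in the proof of Theorem~\ref{thm:main}(a).
\end{remark}

\section{Complexity of bounded realization}\label{sec:complexity}

We next ask for the smallest realization of one given pattern.

\begin{definition}[Bounded realization problem \cite{LMS}]
The input is a digraph $G$, weights $w\in\ZZ^E$ and an integer $k$, with numbers written in binary. The question is whether the pattern of $w$ has a realization $w'\in\ZZ^E$ with $\|w'\|_\infty\le k$.
\end{definition}

\begin{theorem}\label{thm:sigma}
The bounded realization problem is $\Sigma_2^P$-complete.
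\end{theorem}

\begin{proof}
For membership, guess $w'$ and check all cycles universally, as in \cite{LMS}. For hardness, we reduce from the following $\Sigma_2^P$-complete problem \cite{Wra}: given a 3-CNF formula $\phi(x,y)$, is there an $x$ such that $\phi(x,\cdot)$ is unsatisfiable? Let $a\ge1$ be the number of $x$-variables. We may assume that no clause contains complementary literals. We may also assume that every literal occurs, by adding the clauses $y'\vee\neg y''$, $\neg y'\vee y''$ and $\ell\vee y'$ for all old literals $\ell$, with new $y$-variables $y',y''$.

We start from the standard reduction to subset sum \cite{Sip}, with one decimal digit per variable and per clause. Each literal $\ell$ is an \emph{item} of size $b_\ell$, with ones in the digits of its variable and of its clauses. Each clause gives two slack items, with a one in its digit. The target $t$ has ones in the variable digits and threes in the clause digits. Sums of items have no carries. This gives the following facts.
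\begin{itemize}
\item The literals in a set of total size $t$ form a satisfying assignment, and every satisfying assignment arises in this way.
\item The only set of total size $b_\ell$ is $\{\ell\}$, and the only one of total size $b_\ell+b_{\neg\ell}$ is $\{\ell,\neg\ell\}$.
\item A set whose total is the size of a slack item contains no literal.
\end{itemize}

The digraph has parallel \emph{selector} edges from a vertex $s$ to a vertex $s'$, and two internally disjoint routes from $s'$ back to $s$. Each route is a series of pairs of parallel edges. In each pair the first edge has weight $0$. The \emph{value} of a pair is the weight of its second edge minus that of its first. A cycle amounts to a selector and a set of pairs on one route.

Put $M=2a+3$. The \emph{item route} has a pair of value $Mb_i+\xi_i$ for each item $i$, where $\xi_i=1/2$ for $x$-literals and $\xi_i=0$ otherwise. There is a selector $e_\sigma$ of weight $-\sigma$ for each of the following numbers $\sigma$:
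\begin{itemize}
\item $-1$, $0$ and $Mt$;
\item $Mb_i$ for each item $i$ that is not an $x$-literal;
\item $Mb_\ell-1$, $Mb_\ell+2$ and $M(b_\ell+b_{\neg\ell})+1$ for each $x$-literal $\ell$.
\end{itemize}
Let $k$ be the largest $\sigma$. The other route, the \emph{ruler}, has three pairs of values $2^j,2^j,-2^j$ for each $0\le j\le\log_2k$. Calling these weights $w$, we output $(G,2w,k)$.

Suppose that $\phi(x^*,\cdot)$ is unsatisfiable. For each $x$-literal $\ell$, change $\xi_\ell$ to $0$ if $\ell$ is true under $x^*$, and to $1$ otherwise. The new weights are integers bounded by $k$, and the cycles through the ruler keep their weights. Consider a cycle with item set $I$ and selector $\sigma=Mb+\gamma$, where $\gamma\in\{-1,0,1,2\}$. Its weight is
\[
M\bigl(b(I)-b\bigr)+\xi(I)-\gamma,\qquad\text{with } |\xi(I)-\gamma|<M .
\]
So its sign is unchanged if $b(I)\ne b$. If $b(I)=b$ and $\sigma\ne Mt$, the facts above show that $\xi(I)-\gamma$ is one of $0$, $1$, $\xi_\ell+1$, $\xi_\ell-2$ and $\xi_\ell+\xi_{\neg\ell}-1$. Each of these keeps its sign. If $b(I)=b$ and $\sigma=Mt$, then $I$ encodes a satisfying assignment, whose $x$-part differs from $x^*$. So $\xi(I)>0$ both before and after the change. We have thus found a realization bounded by $k$.

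Conversely, let $w'$ be an integral realization bounded by $k$, and put $h(\sigma)=w'(e_0)-w'(e_\sigma)$. On either route, the cycle with selector $e_0$ and the empty set of pairs has weight zero. So the weight of any cycle is the sum of the values of its pairs minus $h(\sigma)$.

The zero cycles through $e_0$ and the ruler express the identities $2^j-2^j=0$ and $2^j+2^j-2^{j+1}=0$. They force the ruler values to be $u$ times the original ones, for a positive integer $u$. Binary expansions then give $h(\sigma)=u\sigma$ for all $\sigma\ge0$. The pattern also gives $h(-1)<0$. Hence
\[
uk<h(k)-h(-1)=w'(e_{-1})-w'(e_k)\le2k,
\]
and so $u=1$.

The selectors now force the item values to be $Mb_i+\xi'_i$ with the following properties. We have $\xi'_i=0$ unless $i$ is an $x$-literal. For $x$-literals, $-1<\xi'_\ell<2$ and $\xi'_\ell+\xi'_{\neg\ell}=1$. Since these numbers are integers, the $x$-literals with $\xi'_\ell=0$ form an assignment $x^*$. If $\phi(x^*,\cdot)$ were satisfiable, the corresponding cycle through $e_{Mt}$ would have weight $0$ under $w'$ and weight $a/2$ under $w$. This contradiction completes the proof.
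\end{proof}

\section{Geometric hardness for mean payoff games}\label{sec:games}

We recall the setting of \cite[Section~5]{LMS}. An \emph{arena} is a digraph whose vertices are divided between the players Max and Min. A \emph{linear decision tree} $\mathcal T$ for the arena branches on tests $\langle a,w\rangle\ge0$ with $a\in\ZZ^E$. For every $w\in\RR^E$, it outputs the set of vertices of nonnegative value in the mean payoff game. Two weight vectors lie in the same cell of the \emph{node subdivision} if they agree on all tests that occur in $\mathcal T$. The \emph{representability measure} $\RM(\mathcal T)$ is the least $B$ such that every cell containing an integer point contains one with $\|w\|_\infty\le B$. It is shown in \cite{LMS} that $\RM(\mathcal T)\ge2^{\Omega(m)}$ for all trees on suitable arenas.

\begin{theorem}\label{thm:rm}
Every strongly connected arena $G$ satisfies
\[
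W^-(G)\le\min_{\mathcal T}\RM(\mathcal T)\le W(G).
\]
Hence the maximum of $\min_{\mathcal T}\RM(\mathcal T)$ over arenas with $n$ vertices and $m$ edges is $2^{\pm o(r)}\Phi_{n,m}$ as $\nu\to\infty$. For the complete digraph it is $((1-o(1))\sqrt n)^{n(n-2)}$, however the vertices are divided between the players.
\end{theorem}

\begin{proof}
The output depends only on the set of negative cycles \cite[Section~4.1]{LMS}. So the tree that tests $w(C)\ge0$ for every cycle $C$ solves the game. Its measure is at most $W(G)$.

For the lower bound we follow \cite[Section~5.3]{LMS}. It is shown there that for each cycle $C$ there is an open ball, centered on the hyperplane $w(C)=0$, in which all vertices have nonnegative value exactly when $w(C)\ge0$. Take a point of this ball that lies on the hyperplane and on no other test hyperplane of $\mathcal T$. Some test must separate it from the nearby points with $w(C)<0$. That test is $w(C)\ge0$, up to a positive factor.

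Hence all points of a cell have the same negative cycles. Every generic pattern has an integral realization, and the cell of that realization contains an integer point of norm at most $\RM(\mathcal T)$. This gives $W^-(G)\le\RM(\mathcal T)$. The remaining claims follow from Theorem~\ref{thm:main}.
\end{proof}

\section{Discussion and further thoughts}\label{sec:discussion}

Two ranges remain in which we know the worst case only up to a factor $2^{O(r)}$. The first is that of simple digraphs with $3n/2<m=O(n)$. The second is that of a fixed number of vertices and $m\to\infty$, which is close to the problem of maximizing the determinant of a zero-one matrix with a bounded number of ones per row \cite{BR,Sch}.

We also leave open the question from \cite{LMS} about the representability measure of the \emph{leaf} subdivision of a linear decision tree. A leaf only has to certify the winner, so it need not determine the signs of the many cycles that our amplifiers use.

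\end{document}
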